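\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Good}{\mathcal{G}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Bhat}{\widehat{B}}
\newcommand{\Btil}{\widetilde{B}}
\newcommand{\bbar}{\bar{\beta}}
\newcommand{\Bmin}{\overline{B}_{\min}}
\newcommand{\Bgap}{\overline{B}_{\mathrm{gap}}}
\newcommand{\Sgn}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\op}[1]{\| #1\|_{\mathrm{op}}}
\DeclareMathOperator{\sign}{sign}

\title{\bf The phase transition for block
$\ell_1/\ell_\infty$-regularization:\\ A short proof through residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two linear regressions in $p$ dimensions, with independent standard
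Gaussian designs and $s$-sparse coefficient vectors that have $\alpha s$
active coordinates in common. Negahban and Wainwright found that signed
support recovery by $\ell_1/\ell_\infty$-regularized least squares switches
from failure to success at sample size
$n=(4-3\alpha)s\log(p-(2-\alpha)s)$. Their proof solves for the dual
variables and then studies rational functions of Wishart matrices. We give a
short proof that does neither. A deterministic inequality for the residual
supplies the constant $4-3\alpha$, and a leave-one-out comparison lets a
single Gaussian tail bound handle active and inactive rows alike. The converse
is one argument for all sample sizes and regularization levels. We obtain
every conclusion of the original theorem, in non-asymptotic form and with a
sharper $\ell_\infty$ bound. The success statement as originally printed needs
three amendments, and we show by counterexamples that none can be dropped.
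\end{abstract}

\section{Introduction}

When a regression has more covariates than observations, the relevant
covariates can be identified only under some structural assumption, most often
sparsity. If several regressions are expected to involve similar covariates,
it is tempting to fit them together under a penalty that selects whole rows of
the coefficient matrix. The block $\ell_1/\ell_\infty$ norm~\cite{TVW,Tropp}
is one such penalty. To decide whether it needs fewer samples than separate
Lasso fits, one must know the sample complexity of both methods down to the
leading constant.

For the Lasso with a standard Gaussian design, Wainwright~\cite{Wai} located
the threshold at $n=2s\log(p-s)$. Dossal et al.~\cite{DCPF} gave a
non-asymptotic analysis with explicit constants, and Cand\`es and
Recht~\cite{CR} gave a short treatment of noiseless recovery with decomposable
norms. Both start from the explicit dual vector of Fuchs~\cite{Fuchs}.
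Thresholds for the $\ell_1/\ell_2$ penalty appear in~\cite{OWJ,WLX}. For the
$\ell_1/\ell_\infty$ penalty, the main result of Negahban and
Wainwright~\cite[Theorem~3]{NW} concerns two regressions whose supports have
size $s$ and overlap in a fraction $\alpha$. It places the transition where
\begin{equation}\label{eq:theta}
\theta_{1,\infty} \;:=\; \frac{n}{(4-3\alpha)\,s\log\big(p-(2-\alpha)s\big)}
\end{equation}
crosses one. For $s=o(p)$, joint fitting therefore helps if $\alpha>2/3$ and
hurts if $\alpha<2/3$. Jalali et al.~\cite{JRS} later analyzed a combination
of the $\ell_1$ and $\ell_1/\ell_\infty$ penalties in the same model. We know
of no proof of the threshold~\eqref{eq:theta} other than the original one.

The difficulty in that proof comes from ties. On a shared row, the two
estimated coefficients should have equal magnitude. The penalty is not
differentiable there, so the signs do not determine the subgradient. Negahban
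and Wainwright compute the subgradient in closed form, through Schur
complements $M^1,M^2$ of the two Gram matrices. They then bound expressions
such as $M^1(M^1+M^2)^{-1}\one$ in both the $\ell_2$ and $\ell_\infty$ norms,
using concentration for random orthogonal matrices (their Lemmas~5 and~7--10,
Appendices~C and~D.3--D.7).

This paper removes that part of the argument. The proof rests on three
observations.
\begin{enumerate}
\item[(a)] The dual variable of an inactive row is conditionally Gaussian,
with a variance determined by the norm of the \emph{residual}. Expanding a
square bounds this norm with the sharp constant, whichever rows happen to be
tied (Lemma~\ref{lem:res}).
\item[(b)] An active row can be treated like an inactive one, by freezing it
at its true value. The same Gaussian tail bound then gives the $\ell_\infty$
error and the ties (Lemmas~\ref{lem:loo} and~\ref{lem:sign}).
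\item[(c)] The converse needs no concentration of the subgradient. A correct
signed support forces its squared norm to be at least $(4-3\alpha)s/2$.
\end{enumerate}

Several ingredients are borrowed. The primal-dual witness and the conditioning
on active columns come from~\cite{Wai,NW}, and the role of the Frobenius norm
of the subgradient was identified in~\cite{NW}. The subgradient comparison in
Lemma~\ref{lem:res} is the one used to prove sharp oracle
inequalities~\cite{KLT,BLT}. Leaving out one covariate is a known device in
high-dimensional regression~\cite{EK}. We follow Javanmard and
Montanari~\cite{JM}, who use it to study the debiased Lasso, and our matrix $E$
below is the error of the analogous debiased estimator. Our contribution is to
combine these tools so that the subgradient never has to be computed.

Section~\ref{sec:setup} fixes the model. Section~\ref{sec:main} states the
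theorem and compares it with the printed version in~\cite{NW}.
Section~\ref{sec:tools} contains the deterministic lemmas, and
Section~\ref{sec:proof} completes the proof. Appendix~\ref{app:nec} gives the
counterexamples, on which the proof does not depend. Appendix~\ref{app:tails}
lists the classical tail bounds that it uses.

\paragraph{Notational conventions:} Superscripts $i\in\{1,2\}$ index the
regressions, and subscripts index covariates. A matrix $B\in\R^{p\times2}$ has
columns $\beta^1,\beta^2$, rows $B_k\in\R^2$, and row support
$S(B)=\{k:B_k\ne0\}$. For a design matrix, $X^i_k$ is the $k$th column and
$X^i_V$ is the submatrix with columns in $V$. We write $\ip{\cdot}{\cdot}$ for
the Euclidean inner product, $\|\cdot\|_F$ and $\op{\cdot}$ for the Frobenius
and spectral norms, and $\Phi$ for the standard normal distribution function.
Numbered items of~\cite{NW} refer to the arXiv version of May 2009.

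\section{Problem set-up}\label{sec:setup}

\subsection{Observation model and block-regularized program}

We observe $y^i=X^i\bbar^i+w^i$ for $i=1,2$. The designs
$X^i\in\R^{n\times p}$ have i.i.d.\ $N(0,1)$ entries, the noise vectors are
$w^i\sim N(0,\sigma^2I_n)$, and $X^1,X^2,w^1,w^2$ are independent. In matrix
form,
\[
Y=\X\Bbar+W,\qquad\text{where}\quad
\X B:=(X^1\beta^1,\,X^2\beta^2)\in\R^{n\times2}.
\]
The adjoint of $\X$ is $\X^*(r^1,r^2)=((X^1)^Tr^1,(X^2)^Tr^2)$. Given
$\lambda>0$, the estimator $\Bhat$ is any minimizer of
\begin{equation}\label{eq:prog}
F(B):=\frac1{2n}\|Y-\X B\|_F^2+\lambda\sum_{k=1}^p\|B_k\|_\infty .
\end{equation}

Each $\bbar^i$ has $s\ge1$ non-zero entries. Let $U$ be the union of the two
supports and let $J$ be their intersection, with $|J|=\alpha s$. We call the
rows in $J$ \emph{shared} and those in $U\setminus J$ \emph{unshared}. Put
\[
m:=|U|=(2-\alpha)s,\qquad N:=p-m\ge2,\qquad
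\psi:=2(1-\alpha)s+\frac{\alpha s}{2}=\frac{(4-3\alpha)s}{2}.
\]
Then $\theta_{1,\infty}=n/(2\psi\log N)$, and $s/2\le\psi\le2s$. Set
$\gamma_k:=\big||\bbar^1_k|-|\bbar^2_k|\big|$ for $k\in J$, and $\gamma_k:=0$
otherwise. The gap and the minimum signal are
\[
\Bgap:=\max_k\gamma_k,\qquad \Bmin:=\min_{k\in U}\|\Bbar_k\|_\infty .
\]

\subsection{Error and support criteria}

The elementwise error is
$\|\Bhat-\Bbar\|_{\infty,\infty}:=\max_k\|\Bhat_k-\Bbar_k\|_\infty$. Signed
supports are read off by the dual recovery rule of~\cite[Section~2.2]{NW},
which keeps the largest entries of each row:
\[
\Sgn(B)^i_k:=\begin{cases}
\sign(\beta^i_k)&\text{if }|\beta^i_k|=\|B_k\|_\infty,\\
0&\text{otherwise.}\end{cases}
\]
We say that $\Bhat$ has the \emph{correct signed support} if
$\Sgn(\Bhat)=\sign(\Bbar)$.

\section{Main result and its consequences}\label{sec:main}

\subsection{The phase transition}

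The statement involves two error levels. The first is the one our proof
yields, and the second is the one in~\cite[Theorem~3]{NW}:
\[
b(t):=\lambda+\big(3\sigma+20\lambda\sqrt s\,\big)\sqrt{\frac tn},
\qquad
b_2:=\xi\sqrt{\frac{100\,\sigma^2\log m}{n}}
+\lambda\Big(\frac{4s}{\sqrt n}+1\Big).
\]

\begin{theorem}[Phase transition]\label{thm:main}
Fix $\delta>0$.
\begin{enumerate}
\item[(a)] \underline{Success:} Fix $\xi>4(1+\delta)/\delta$. There are
constants $\eta,c_1,c_2>0$, depending only on $(\delta,\xi)$, such that the
following statements hold whenever
\[
\theta_{1,\infty}>1+\delta,\qquad
\lambda\ge\sqrt{\frac{\xi\sigma^2\log p}{n}},\qquad
\Bgap\le\eta\lambda .
\]
\begin{enumerate}
\item[(i)] With probability at least $1-c_1N^{-c_2}$, the
program~\eqref{eq:prog} has a unique solution $\Bhat$, and
$S(\Bhat)\subseteq U$.
\item[(ii)] Let $t\ge1$. With probability at least
$1-c_1N^{-c_2}-8me^{-t}$, we have in addition
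$\|\Bhat-\Bbar\|_{\infty,\infty}\le b(t)$ and, provided that $\Bmin>b(t)$ and
$\alpha s\le N^{1+\eta}$, the signed support of $\Bhat$ is correct.
\item[(iii)] With probability at least $1-c_1N^{-c_2}-350/s$, the conclusions
of (ii) hold with $b_2$ in place of $b(t)$.
\end{enumerate}
\item[(b)] \underline{Failure:} There are constants $c_1,c_2>0$, depending
only on $\delta$, such that if $\theta_{1,\infty}<1-\delta$, then for every
$\lambda>0$, with probability at least $1-c_1N^{-c_2}$, no solution
of~\eqref{eq:prog} has the correct signed support. The same is true if
correctness is taken to mean $\sign(\Bhat)=\sign(\Bbar)$.
\end{enumerate}
\end{theorem}

Taking $t=2\log p$ in (ii) gives a failure probability of at most
$c_1N^{-c_2}+8/N$, whatever the value of $s$. Along sequences with
$N\to\infty$, and under the stated conditions, the probability of recovery
thus tends to one above the threshold and to zero below it.

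\subsection{Comparison with the printed statement}\label{sec:compare}

Theorem~\ref{thm:main} goes beyond~\cite[Theorem~3]{NW} in a few respects. It
is non-asymptotic. It allows the gap to be a small multiple of $\lambda$,
rather than $o(\lambda)$. The bound $b(2\log m)$ has a term of order
$\sqrt{s\log s}$ where $b_2$ has $s$. Part (b) comes with a rate and does not
need a monotone sequence of regularization parameters.

Part (a) also contains three amendments. The printed statement is false
without any one of them, as we prove in Appendix~\ref{app:nec}.
\begin{enumerate}
\item \emph{The range of $\xi$.} The printed condition is $\xi>2$. For every
$\xi<4(1+\delta)/\delta$, however, there are problems with
$\theta_{1,\infty}>1+\delta$ on which recovery fails. The bound on the noise
term $M_1$ in the original proof itself requires $\xi>32/\epsilon^2$, for a
small $\epsilon$ tied to $\delta$.
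\item \emph{The term $350/s$.} The printed failure probability is
$c_1N^{-c_2}$ alone. For bounded $s$, the bound $b_2$ can fail with
probability bounded away from zero. If $s$ is at least a fixed power of $N$,
then the extra term is absorbed and the printed probability is recovered.
\item \emph{The condition $\alpha s\le N^{1+\eta}$.} This is used only for
the signed support, and it is automatic when $p\ge2s$, because
$N-\alpha s=p-2s$. Every shared row must be tied, so the shared rows cannot be
vastly more numerous than the inactive ones.
\end{enumerate}

\section{Deterministic ingredients}\label{sec:tools}

\subsection{The sub-differential}

For $b,z\in\R^2$, we have $z\in\partial\|b\|_\infty$ if and only if
$\|z\|_1\le1$ and $\ip zb=\|b\|_\infty$. When $b\ne0$, the equality case of
H\"older's inequality gives
\begin{equation}\label{eq:sub}
\|z\|_1=1,\qquad z^ib^i\ge0,\qquad
z^i=0\ \text{ whenever }|b^i|<\|b\|_\infty .
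\end{equation}
As for any convex function, the sub-differential is monotone:
$\ip{z-z'}{b-b'}\ge0$ if $z\in\partial\|b\|_\infty$ and
$z'\in\partial\|b'\|_\infty$.

\subsection{Primal-dual construction}

For $V\subseteq U$, we optimize over the rows in $V$ and freeze all other rows
at their true values:
\begin{equation}\label{eq:restr}
\Delta(V)\in\arg\min_{S(D)\subseteq V}F(\Bbar+D),\qquad
R(V):=W-\X\Delta(V),\qquad Z(V):=\frac{\X^*R(V)}{n\lambda}.
\end{equation}
A minimizer exists by coercivity. All minimizers have the same residual
$R(V)$, because the loss is strictly convex in the residual. Since
$Y-\X(\Bbar+D)=W-\X D$, this residual depends only on $W$ and the columns
$X^1_V,X^2_V$. The optimality conditions are
\begin{equation}\label{eq:kkt}
Z(V)_k\in\partial\|\Bbar_k+\Delta(V)_k\|_\infty\qquad\text{for all }k\in V.
\end{equation}

When $V=U$, we write simply $\Delta,R,Z$. Our candidate solution is
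$\Btil:=\Bbar+\Delta$. For every $k\in\{1,\dots,p\}$, define
\[
E_k:=\Delta_k+\lambda Z_k,\qquad g_k:=\lambda Z(U\setminus\{k\})_k .
\]
The vector $E_k$ decides what happens in row $k$. The vector $g_k$ is easy to
analyze, because it pairs the $k$th columns of the designs with a residual
that does not involve them. For $k\notin U$, both are equal to $\lambda Z_k$.

Finally, let $G^i:=(X^i_U)^TX^i_U/n$. Let $G$ be the operator $\X^*\X/n$
restricted to the rows in $U$, which acts as $G^i$ on column $i$, and put
\[
\epsilon:=\op{G-I}=\max_{i=1,2}\op{G^i-I}.
\]

\begin{lemma}[Witness]\label{lem:wit}
If $\epsilon<1$ and $\|g_k\|_1<\lambda$ for all $k\notin U$, then $\Btil$ is
the unique minimizer of~\eqref{eq:prog}.
\end{lemma}

\begin{proof}
We have $\ip{Z_k}{\Btil_k}=\|\Btil_k\|_\infty$ for every $k$. Expanding the
loss around $\Btil$ therefore gives
\[
F(B)-F(\Btil)=\frac1{2n}\|\X(B-\Btil)\|_F^2
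+\lambda\sum_{k=1}^p\big(\|B_k\|_\infty-\ip{Z_k}{B_k}\big).
\]
Every term is non-negative. If all of them vanish, then $S(B)\subseteq U$,
because $\|Z_k\|_1<1$ off $U$. Then $B=\Btil$, because $\epsilon<1$.
\end{proof}

\subsection{Control of the residuals and the active rows}

The constant $4-3\alpha$ enters the success proof through the next lemma.

\begin{lemma}[Residual bound]\label{lem:res}
If $\epsilon<1$, then for every $V\subseteq U$,
\[
\|R(V)\|_F^2\;\le\;\|W\|_F^2+\frac{n\lambda^2\psi}{1-\epsilon}
+n\lambda\,\alpha s\,\Bgap .
\]
\end{lemma}

\begin{proof}
Let $Z^\circ$ have rows $\frac12\sign(\Bbar_k)$ for $k\in J$ and
$\sign(\Bbar_k)$ for $k\notin J$. Then
\[
\|Z^\circ\|_F^2=\psi,\qquad \|Z^\circ_k\|_1\le1,\qquad
\ip{Z^\circ_k}{\Bbar_k}=\|\Bbar_k\|_\infty-\gamma_k/2 .
\]
Write $D=\Delta(V)$. For $k\in V$, condition~\eqref{eq:kkt} and H\"older's
inequality give
\[
\ip{Z(V)_k}{D_k}\;\ge\;\|\Bbar_k+D_k\|_\infty-\|\Bbar_k\|_\infty
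\;\ge\;\ip{Z^\circ_k}{D_k}-\gamma_k/2 .
\]
Summing over $k$, we get
$\ip{Z(V)}{D}\ge-\sqrt\psi\,\|D\|_F-\alpha s\Bgap/2$. Now expand the squared
norm of $W=R(V)+\X D$:
\begin{align*}
\frac{\|R(V)\|_F^2-\|W\|_F^2}{n}
&=-2\lambda\ip{Z(V)}{D}-\frac{\|\X D\|_F^2}{n}\\
&\le\lambda\,\alpha s\,\Bgap+2\lambda\sqrt\psi\,\|D\|_F
-(1-\epsilon)\|D\|_F^2 .
\end{align*}
The last two terms sum to at most $\lambda^2\psi/(1-\epsilon)$.
\end{proof}

\begin{lemma}[Leaving out one row]\label{lem:loo}
If $\epsilon\le1/4$, then
$\|E_k-g_k\|_1\le2\epsilon\,(\lambda+\|g_k\|_1)$ for every $k\in U$.
\end{lemma}

\begin{proof}
Let $V=U\setminus\{k\}$ and $D=\Delta-\Delta(V)$, so that $D_k=\Delta_k$.
Since $\X D=R(V)-R$, we have
\[
(GD)_j=\lambda\big(Z(V)_j-Z_j\big)\qquad\text{for all }j\in U.
\]
For $j\in V$, monotonicity and~\eqref{eq:kkt} give $\ip{(GD)_j}{D_j}\le0$. For
$j=k$, we have $(GD)_k=g_k-\lambda Z_k$, with $\|Z_k\|_1\le1$. Hence
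\[
(1-\epsilon)\|D\|_F^2\le\ip{GD}{D}\le\ip{(GD)_k}{D_k}
\le(\|g_k\|_1+\lambda)\,\|D\|_F .
\]
Moreover $E_k-g_k=D_k-(GD)_k$, whose $\ell_1$ norm is at most
$\sqrt2\,\epsilon\|D\|_F$. The claim follows since $\sqrt2/(1-\epsilon)\le2$.
\end{proof}

\begin{lemma}[Signs and ties]\label{lem:sign}
Let $k\in U$, and suppose that $\|\Bbar_k\|_\infty>\lambda+\|E_k\|_1$. If
$k\in J$, suppose also that $\gamma_k+\|E_k\|_1\le\lambda$. Then
$\Sgn(\Btil)_k=\sign(\Bbar_k)$.
\end{lemma}

\begin{proof}
Put $b=\Btil_k$, $z=Z_k$ and $a=b+\lambda z=\Bbar_k+E_k$. Since
$\|a\|_\infty>\lambda$, we have $b\ne0$. By~\eqref{eq:sub},
$|a^i|=|b^i|+\lambda|z^i|$, and a non-zero $b^i$ has the sign of $a^i$. Using
\eqref{eq:sub} again, the difference $|a^1|-|a^2|$
\begin{itemize}
\item exceeds $\lambda$ if $|b^1|>|b^2|$,
\item lies in $[-\lambda,\lambda]$ if $|b^1|=|b^2|$,
\item is below $-\lambda$ if $|b^1|<|b^2|$.
\end{itemize}
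This difference is within $\|E_k\|_1$ of $|\bbar^1_k|-|\bbar^2_k|$. By the
hypotheses, a shared row is therefore tied, and in an unshared row the active
entry is strictly the larger. Finally, each non-zero $\bbar^i_k$ has magnitude
at least $\|\Bbar_k\|_\infty-\gamma_k>\|E_k\|_1$. It thus has the sign of
$a^i$, which is that of $b^i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In both parts we may assume that $N$ exceeds a constant depending on the fixed
parameters. For smaller $N$, the claims become vacuous once $c_1$ is enlarged.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

The condition on $\xi$ says that $\rho:=4/\xi+1/(1+\delta)<1$. We can
therefore fix $\eta\in(0,1/10]$ with
\[
\frac{(1-5\eta)^2}{(1+4\eta)\rho}\ge1+2\eta .
\]
Consider the event
$\Good:=\{\epsilon\le\eta,\ \|W\|_F^2\le2(1+\eta)n\sigma^2\}$. Since
$n\ge s\log N$, we have $m/n\le2/\log N$, and so $3\sqrt{m/n}\le\eta/2$ for
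large $N$. The bound~\eqref{eq:eps} with $t=\eta^2n/72$ and the $\chi^2$
bound~\eqref{eq:chi} then give
$\Prob[\Good^c]\le5e^{-\eta^2n/72}\le5N^{-\eta^2/72}$.

We have $\alpha s\Bgap\le2\eta\lambda\psi$ and
$(1-\eta)^{-1}+2\eta\le1+4\eta$. On $\Good$, Lemma~\ref{lem:res} therefore
yields
\[
\|R(V)\|_F\le n\tau\quad\text{for all }V\subseteq U,\qquad\text{where}\quad
\tau^2:=(1+4\eta)\,\frac{2\sigma^2+\lambda^2\psi}{n}.
\]
Fix any $k\in\{1,\dots,p\}$ and let $V=U\setminus\{k\}$. The columns
$X^1_k,X^2_k$ are independent of $R(V)$. Given $R(V)$, each of the four sums
$\pm g_k^1\pm g_k^2$ is thus centered Gaussian with variance
$\|R(V)\|_F^2/n^2$. The largest of these sums is $\|g_k\|_1$, so for $u>0$,
\begin{equation}\label{eq:tail}
\Prob\big[\Good,\ \|g_k\|_1\ge u\big]
\le\Prob\big[\|R(V)\|_F\le n\tau,\ \|g_k\|_1\ge u\big]
\le4e^{-u^2/(2\tau^2)} .
\end{equation}
The hypotheses on $\lambda$ and $\theta_{1,\infty}$ give
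\[
\frac{2\tau^2\log N}{\lambda^2}
=(1+4\eta)\Big(\frac{4\sigma^2\log N}{n\lambda^2}
+\frac1{\theta_{1,\infty}}\Big)\le(1+4\eta)\rho .
\]
By the choice of $\eta$, it follows that
\begin{equation}\label{eq:row}
\Prob\big[\Good,\ \|g_k\|_1\ge(1-5\eta)\lambda\big]\le4N^{-1-2\eta}
\qquad\text{for every }k .
\end{equation}
The rest of the proof applies these two bounds to the three kinds of rows.

\subsubsection{Strict dual feasibility}

Sum~\eqref{eq:row} over the $N$ rows outside $U$. Except on an event of
probability $\Prob[\Good^c]+4N^{-2\eta}$, Lemma~\ref{lem:wit} applies, and the
unique solution is $\Bhat=\Btil$. This proves (i).

\subsubsection{The $\ell_\infty$ bound}

Apply~\eqref{eq:tail} with $u=\tau\sqrt{2t}$ to the rows in $U$, and
use~\eqref{eq:eps}. On $\Good$, except with probability
$4me^{-t}+4e^{-t}\le8me^{-t}$, we have
\[
\max_{k\in U}\|g_k\|_1\le\tau\sqrt{2t}
\le2.4\,(\sigma+\lambda\sqrt s)\sqrt{\frac tn},
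\qquad
\epsilon\le3\,\frac{\sqrt{m}+\sqrt{2t}}{\sqrt n}\le8.5\sqrt{\frac{st}n}.
\]
Here we used $\eta\le1/10$, $\psi\le2s$, $m\le2s$ and $t\ge1$.
Lemma~\ref{lem:loo} now gives
\begin{equation}\label{eq:E}
\|E_k\|_1\le1.2\,\|g_k\|_1+2\epsilon\lambda\le b(t)-\lambda
\qquad\text{for all }k\in U.
\end{equation}
Since $\Delta_k=E_k-\lambda Z_k$ and $\|Z_k\|_\infty\le1$, we conclude that
$\|\Btil-\Bbar\|_{\infty,\infty}\le b(t)$.

\subsubsection{The signed support}

Suppose that $\Bmin>b(t)$ and $\alpha s\le N^{1+\eta}$. By~\eqref{eq:E}, the
first hypothesis of Lemma~\ref{lem:sign} holds on all of $U$. For the second,
sum~\eqref{eq:row} over $J$. On $\Good$, except with probability
$4N^{-\eta}$, every shared row has $\|g_k\|_1<(1-5\eta)\lambda$. For these
rows, Lemma~\ref{lem:loo} gives
\[
\gamma_k+\|E_k\|_1\le\eta\lambda+(1-5\eta)\lambda+4\eta\lambda=\lambda .
\]
Hence $\Sgn(\Btil)=\sign(\Bbar)$, which completes the proof of (ii).

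Claim (iii) is vacuous for $s<350$. For $s\ge350$, we have
$50\log m\le50\log(2s)\le s$, and therefore $b(2\log m)\le b_2$. Now apply
(ii) with $t=2\log m$, for which $8me^{-t}\le8/s$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:converse}

We may assume that $\delta<1$. Suppose that some solution $\Bhat$ has the
correct signed support, in either sense. Then $S(\Bhat)=U$, so $\Bhat-\Bbar$
solves~\eqref{eq:restr} with $V=U$, and its residual is $R$. Optimality
in~\eqref{eq:prog} gives $Z_k\in\partial\|\Bhat_k\|_\infty$ for all $k$.

An unshared row of $\Bhat$ has a single largest entry, so $\|Z_k\|_2^2=1$
by~\eqref{eq:sub}. On a shared row,
$\|Z_k\|_2^2\ge\frac12\|Z_k\|_1^2=\frac12$. Recovery therefore implies that
\begin{equation}\label{eq:nec}
\|Z_U\|_F^2\ge\psi\qquad\text{and}\qquad
\max_{k\notin U}\,(z^1_k+z^2_k)\le1 .
\end{equation}
We show that these two conditions are unlikely to hold together.

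Let $v:=\|R\|_F/(n\lambda)$ and $L:=\max_i\op{X^i_U}$. The definition of $Z$
gives $\|Z_U\|_F\le Lv$. Put $u:=\sqrt{(2-\delta)\log N}$ and
$\kappa:=\frac13\big(\sqrt{2-\delta}-\sqrt{2-2\delta}\,\big)$.
By~\eqref{eq:ds}, except with probability $2N^{-\kappa^2/2}$,
\[
\frac L{\sqrt\psi}\le\frac{\sqrt n+\sqrt m+\kappa\sqrt{\log N}}{\sqrt\psi}
\le\sqrt{(2-2\delta)\log N}+2+\kappa\sqrt{2\log N}\le u
\]
for large $N$. On this event, the first condition in~\eqref{eq:nec} forces
$v\ge1/u$.

Given $(W,X^1_U,X^2_U)$, the $N$ variables $z^1_k+z^2_k$ with $k\notin U$ are
i.i.d.\ $N(0,v^2)$. By~\eqref{eq:gauss},
\begin{equation}\label{eq:max}
\Prob\Big[v\ge\frac1u,\ \max_{k\notin U}(z^1_k+z^2_k)\le1\Big]
\le\Phi(u)^N\le\exp\Big(-\frac{N^{\delta/2}}{4u}\Big)\le\frac1N
\end{equation}
for large $N$. The probability of recovery is thus at most
$2N^{-\kappa^2/2}+1/N$. \qed

\section{Discussion}

Both halves of the theorem come from the size of the residual.
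Lemma~\ref{lem:res} bounds it from above by testing against the balanced sign
matrix $Z^\circ$. The converse bounds it from below, using the fact that no
subgradient compatible with the correct signed support is shorter than
$Z^\circ$. The two bounds meet at $\psi=\|Z^\circ\|_F^2$, which explains the
constant $4-3\alpha$. The proof also shows that, in the regime of
Appendix~\ref{app:xi}, noise and sparsity contribute additively to the
threshold, through $4/\xi+1/\theta_{1,\infty}$.

We have treated only the phase transition, and not the results of~\cite{NW}
on general designs or on non-vanishing gaps. Lemmas~\ref{lem:res}
and~\ref{lem:loo} use little beyond convexity and the separability of the
penalty over rows. It would be interesting to see whether they also shorten
the analysis of the combined penalty of~\cite{JRS}.

\appendix

\section{Why the amendments are needed}\label{app:nec}

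In each example below, $N\to\infty$, $\sigma=1$, $\Bgap=0$ and $\Bmin>b_2$,
and all printed hypotheses of~\cite[Theorem~3(a)]{NW} hold. We write
$h^i:=(X^i_U)^Tw^i/n$, so that
\begin{equation}\label{eq:normal}
\lambda z^i_U=h^i-G^i\Delta^i_U .
\end{equation}

\subsection{The range of $\xi$}\label{app:xi}

Let $\lambda^2=\xi(\log p)/n$, $s=o(p)$ and
$\theta_{1,\infty}\to\theta_0\in(1,\infty)$. Then $m/n\to0$. Let $\Pi^i$ be
the projection onto the range of $X^i_U$. The columns $r^i$ of $R$ satisfy
$(I-\Pi^i)r^i=(I-\Pi^i)w^i$ and $n\lambda z^i_U=(X^i_U)^T\Pi^ir^i$. In the
notation of Section~\ref{sec:converse}, Pythagoras' theorem gives
\[
v^2\ge\frac{\sum_i\|(I-\Pi^i)w^i\|_2^2}{n^2\lambda^2}
+\frac{\|Z_U\|_F^2}{L^2}.
\]
The sum is $\chi^2$ with $2(n-m)$ degrees of freedom, and $L^2/n\to1$ in
probability. Hence
\[
2v^2\log N\ge(1-o_P(1))
\Big(\frac4\xi+\frac{\|Z_U\|_F^2}{\psi\,\theta_0}\Big).
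\]
By~\eqref{eq:max}, the probability that the second condition
in~\eqref{eq:nec} holds while $2v^2\log N$ exceeds a fixed constant larger
than one tends to zero.

Signed support recovery therefore fails with probability tending to one if
$4/\xi+1/\theta_0>1$. For any $\xi<4(1+\delta)/\delta$, this inequality holds
for some $\theta_0>1+\delta$. If $\xi<4$, then for every $\theta_0$, with
probability tending to one, no solution even satisfies
$S(\Bhat)\subseteq U$.

\subsection{The probability of the bound $b_2$}

Let $s=1$, $\alpha=0$, $\lambda^2=\xi(\log p)/n$ and $n/\log p\to\infty$, so
that $b_2\to0$. Let both non-zero coefficients equal $1$, and let $k$ be the
active coordinate of $\bbar^1$. Suppose that a solution is supported on $U$
and has elementwise error at most $b_2$. For large $n$, this implies
$Z_k=(1,0)$, and~\eqref{eq:normal} gives
\[
\big|\Delta^1_k+\lambda-h^1_k\big|\le\sqrt2\,\epsilon\,b_2=o_P(n^{-1/2}).
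\]
The inequality $\Delta^1_k\ge-b_2$ then requires
$\sqrt n\,h^1_k\ge-10\xi\sqrt{\log2}-o_P(1)$. Since $\sqrt n\,h^1_k$ is
asymptotically $N(0,1)$, the probability of this event is at most
$\Phi(10\xi\sqrt{\log2})+o(1)$. It does not tend to one, although
$N\to\infty$.

\subsection{The number of shared rows}

Let $\alpha=1$, $\bbar^1=\bbar^2\ge0$, $\lambda=1$, $s=N^3$ and
$n=\lceil2s\log N\rceil$, so that $\theta_{1,\infty}\to2$. Define
\[
x:=(G^1+G^2)^{-1}(h^1+h^2-\one),\qquad d:=h^1-h^2-(G^1-G^2)x .
\]
If the signed support is correct, then $\Delta^1_U=\Delta^2_U$,
$z^i_U\ge0$ and $z^1_U+z^2_U=\one$. By~\eqref{eq:normal}, we then have
$\Delta^i_U=x$ and $d=z^1_U-z^2_U\in[-1,1]^s$. We show that this is unlikely.

Both $\epsilon$ and $\|h^i\|_2$ are $O_P(\sqrt{s/n})$, and $s/n\to0$. Hence
\[
\|x+\tfrac12\one\|_2=O_P(s/\sqrt n),\qquad
\|d-\tfrac12(G^1-G^2)\one\|_2=o_P(s/\sqrt n).
\]
Let $P$ be the projection onto $\one^\perp$. Given $X^1_U\one$ and
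$X^2_U\one$, the vector $P(G^1-G^2)\one$ is centered Gaussian with covariance
$n^{-2}\sum_i\|X^i_U\one\|_2^2\,P=(1+o_P(1))(2s/n)P$. It follows that
$\|Pd\|_2=(1+o_P(1))\,s/\sqrt{2n}$.

If $Q$ is orthogonal and $Q\one=\one$, then replacing each $X^i_U$ by
$X^i_UQ$ preserves the law of the data and sends $d$ to $Q^Td$. Thus $Pd$ has
the law of $\|Pd\|_2\,P\zeta/\|P\zeta\|_2$, for an independent
$\zeta\sim N(0,I_s)$. The range of the coordinates of $\zeta$ is
$(2+o_P(1))\sqrt{2\log s}$, and $\|P\zeta\|_2=(1+o_P(1))\sqrt s$. Therefore
\[
\max_kd_k-\min_kd_k=(2+o_P(1))\sqrt{\frac{s\log s}{n}}
=\sqrt6+o_P(1).
\]
Since $\sqrt6>2$, recovery fails with probability tending to one.

\section{Classical tail bounds}\label{app:tails}

The Gaussian tail satisfies
\begin{equation}\label{eq:gauss}
1-\Phi(u)\le e^{-u^2/2}\quad(u\ge0),\qquad
1-\Phi(u)\ge\frac{e^{-u^2/2}}{4u}\quad(u\ge2).
\end{equation}
For a $\chi^2$ variable with $d$ degrees of freedom,
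\cite[Lemma~1]{LM} implies that
\begin{equation}\label{eq:chi}
\Prob[\chi^2_d\ge(1+x)d]\le e^{-dx^2/8}\qquad(0<x\le1).
\end{equation}
Let $A$ be an $n\times m$ matrix with i.i.d.\ $N(0,1)$ entries, and let
$u>0$. By~\cite[Theorem~II.13]{DS},
\begin{equation}\label{eq:ds}
\Prob\big[\op A>\sqrt n+\sqrt m+u\big]\le e^{-u^2/2},\qquad
\Prob\big[\sigma_{\min}(A)<\sqrt n-\sqrt m-u\big]\le e^{-u^2/2},
\end{equation}
where the first bound holds for all $m,n$ and the second for $m\le n$.

Apply~\eqref{eq:ds} to $X^1_U$ and $X^2_U$ with $u=\sqrt{2t}$, and put
$a=(\sqrt m+\sqrt{2t})/\sqrt n$. If $a\le1$, then
$\epsilon\le2a+a^2\le3a$, except with probability $4e^{-t}$. Hence, for every
$t>0$,
\begin{equation}\label{eq:eps}
\Prob\Big[\min\{\epsilon,1\}>3\,\frac{\sqrt m+\sqrt{2t}}{\sqrt n}\Big]
\le4e^{-t}.
\end{equation}

\end{document}
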